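\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}

\title{Contractions of the Generic Superintegrable System on the 2-Sphere\\ and the Askey Scheme: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalnins, Miller and Post showed that, up to St\"ackel transform, the 2nd order superintegrable systems in 2 dimensions and their quadratic algebras are contractions of the generic system S9 on the 2-sphere, and that contracting the Wilson/Racah model of S9 produces the Askey scheme. We give a short proof of both statements. For the first, we perturb the Killing tensors of a flat system until they are spanned by squares. The perturbed Laplacian is then automatically that of a sphere, and dimension counts force the potentials and structure equations to converge. For the second, we use a family of operators that is polynomial in its parameters and generically equals S9. Its top degree terms give the models, and most limits become substitutions. No structure constant is computed.
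\end{abstract}

\noindent{\it Key words:} superintegrable systems; contractions; quadratic algebras; Askey scheme

\section{Introduction}

A Schr\"odinger operator $H=\Delta+V$ on a surface is 2nd order superintegrable if it commutes with two operators $L_1$, $L_2$ of order 2 such that $H$, $L_1$, $L_2$ are algebraically independent. When $V=0$ on the sphere or the plane, the symmetries come from the Lie algebra so(3) or e(2). In\"on\"u and Wigner~\cite{IW} obtained the second algebra from the first by letting the curvature tend to zero. They also showed how to ``save'' a representation, by varying it during the limit.

With a potential, the symmetries generate a quadratic algebra. Kalnins, Miller and Post~\cite{KMP} carried both ideas over to this setting. Their theorem has two parts.

\medskip\noindent
{\bf (A)} {\it Each of the twelve systems that represent the St\"ackel classes {\rm(Section~\ref{twelve})} is a limit of the system {\rm S9}. The nondegenerate systems and their quadratic algebras are contractions of {\rm S9}, and the degenerate ones are contractions of its restriction {\rm S3}. These contractions are induced by Lie algebra contractions, which determine the limiting potentials up to a choice of basis.}

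\medskip\noindent
{\bf (B)} {\it Every family of the Askey scheme is obtained by saving the Wilson/Racah model of the {\rm S9} algebra along a chain of contractions of superintegrable systems, the last of which may be singular. Every arrow of the scheme arises in this way.}

\medskip
The proof in~\cite{KMP} treats the limits one by one. For each it finds a change of coordinates, singular changes of the generators and coupling constants, and a limit of difference or differential operators. Kalnins and Miller~\cite{KM} then showed that a system is determined by its potential-free part, and that Lie algebra contractions lift to the potentials. Their account rests on classifications of the free quadratic algebras and of the contractions of so(3) and e(2). The papers~\cite{KMS,EMS} organize the limits by B\^ocher's contractions of so(4) and tabulate their effect.

For (A) we keep from these papers the idea of following the Killing tensors and letting the space of potentials take its limit, and we prove the little we need of it. What appears to be new is that we start from the target. We deform its Killing tensors as plain quadratic forms, and construct the sphere afterwards. One argument then covers all ten flat systems, and the only input that changes from case to case is a triple of vectors. A related view of systems as points of a variety is developed by Kress and Sch\"obel~\cite{KS}.

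For (B) we combine several known ingredients. In barycentric coordinates S9 becomes the operator of the Jacobi polynomials on a triangle, see~\cite{Iliev}. This is one of the Krall--Sheffer operators, whose superintegrability is studied in~\cite{HVYZ,FS}. A one-variable reduction close to ours occurs in~\cite{GVZ}. The bidiagonal form of our models is Terwilliger's split form~\cite{Ter}, and it underlies the uniform descriptions of the Askey scheme by Newton bases in~\cite{VZ,VS,Koo}. Our contribution is a single choice of parameters in which the quantum system and its model are both polynomial.

Section~\ref{systems} recalls the systems. As in~\cite{KMP}, their classification and the form of their structure equations are taken as known. Section~\ref{contractions} proves (A). Section~\ref{models} constructs the models, and Sections~\ref{nondeg} and~\ref{singular} prove (B). Section~\ref{final} assembles the scheme. We work over $\C$, with locally analytic functions.

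\section{Superintegrable systems}\label{systems}

Let $\mathfrak g$ be the algebra of Killing fields of the sphere or the plane. A quadratic form $K\in S^2\mathfrak g$ defines a Killing tensor. By symmetrization it also defines the operator $\nabla_aK^{ab}\nabla_b$, which commutes with $\Delta$ and which we again call $K$. Expanding the commutator gives
\begin{equation}\label{W}
[\Delta+V,\,K+W]=0\quad\Longleftrightarrow\quad dW=K\,dV.
\end{equation}
Thus $K$ extends to a symmetry, unique up to an additive constant, exactly when the Bertrand--Darboux equation holds:
\begin{equation}\label{BD}
d(K\,dV)=0.
\end{equation}

\subsection{The twelve systems}\label{twelve}

On the sphere $s_1^2+s_2^2+s_3^2=1$ let $J_k$ generate rotations about the $s_k$ axis. The system {\bf S9} is
\begin{equation}\label{S9}
H=\sum_{k=1}^3\Big(J_k^2+\frac{a_k}{s_k^2}\Big),\qquad
L_k=J_k^2+\frac{a_is_j^2}{s_i^2}+\frac{a_js_i^2}{s_j^2},\qquad \{i,j,k\}=\{1,2,3\}.
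\end{equation}
Its Killing tensors span $\langle J_1^2,J_2^2,J_3^2\rangle$. As $a_1,a_2\to0$, the symmetry $L_3$ becomes the square of $X=J_3$, and $[X,L_1]$ is a further symmetry. This is the system {\bf S3}, with Killing tensors $\langle J_1^2,J_1J_2,J_2^2,J_3^2\rangle$.

In the plane put $z=x+iy$, $w=x-iy$ and
\[
P_1=\partial_x,\quad P_2=\partial_y,\quad J=x\partial_y-y\partial_x,\quad
P=\partial_z,\quad Q=\partial_w,\quad M=z\partial_z-w\partial_w=-iJ,
\]
so that $\Delta=P_1^2+P_2^2=4PQ$. The following table gives ten flat systems, with the space $N$ of their Killing tensors. Its last column is for use in Section~\ref{proofA}.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
 & $V$ & basis of $N$ & $v_1,\ v_2,\ v_3$\\
\hline
E1 & $a_1(x^2+y^2)+a_2/x^2+a_3/y^2$ & $P_1^2,\ P_2^2,\ J^2$ & $P_1,\ P_2,\ J$\\
E2 & $a_1(4x^2+y^2)+a_2x+a_3/y^2$ & $P_1^2,\ P_2^2,\ JP_2$ & $P_1,\ P_2,\ P_2+\delta J$\\
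E3$'$ & $a_1(x^2+y^2)+a_2x+a_3y$ & $P_1^2,\ P_2^2,\ P_1P_2$ & $P_1,\ P_2,\ P_1+P_2+\delta J$\\
E8 & $a_1zw+a_2z/w^3+a_3/w^2$ & $M^2,\ P^2,\ PQ$ & $M,\ P,\ P+\delta Q$\\
E10 & $a_1(zw-\frac12w^3)+a_2(z-\frac32w^2)+a_3w$ & $P^2,\ PQ,\ Q^2-2MP$ & $P,\ P\pm\delta Q-\delta^2M$\\
\hline
E3 & $a(x^2+y^2)$ & $P_1^2,\ P_1P_2,\ P_2^2,\ J^2$ & $P_1,\ P_2,\ J$\\
E4 & $az$ & $P^2,\ PQ,\ Q^2,\ MQ$ & $P,\ Q,\ Q+\delta M$\\
E5 & $ax$ & $P_1^2,\ P_1P_2,\ P_2^2,\ JP_2$ & $P_1,\ P_2,\ P_2+\delta J$\\
E6 & $a/x^2$ & $J^2,\ JP_1,\ P_1^2,\ P_2^2$ & $J,\ P_1,\ P_2$\\
E14 & $a/w^2$ & $M^2,\ MP,\ P^2,\ PQ$ & $M,\ P,\ P+\delta Q$\\
\hline
\end{tabular}
\end{center}

S9 and the first five systems are {\it nondegenerate}. Their generators $H,L_1,L_2$ extend a basis of $N$. S3 and the last five are {\it degenerate}. These have a 1st order symmetry $X$, which in the table is $v_3|_{\delta=0}$, and $H,L_1,L_2,X^2$ extend a basis of $N$. We always take the functions $W$ to be linear in the coupling constants.

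The classification theorem~\cite{KKPM,KKM,Kress,KKMP} says that every 2nd order superintegrable system in 2D with nonconstant potential is St\"ackel equivalent to one of these twelve. The exception is the family E15, with $V=f(w)$, which is set aside in~\cite{KMP} as well.

\medskip\noindent
{\bf Counting potentials.} {\it For each flat system, the listed potentials and the constants give all solutions of~\eqref{BD} for $K\in N$, with $XV=0$ also required in the degenerate case.}

Indeed, the 2nd order part of~\eqref{BD} is $K^{12}(V_{xx}-V_{yy})+(K^{22}-K^{11})V_{xy}$. Each $N$ has two elements whose trace-free parts are independent at a generic point. So $V_{xx}-V_{yy}$ and $V_{xy}$ are linear in $V_x,V_y$. By differentiation, the values of $V,V_x,V_y,V_{xx}$ at that point determine the Taylor series, and the solution space has dimension at most 4. The equation $XV=0$ puts one condition on $(V_x,V_y)$, and its derivatives determine $V_{xx}$. This leaves dimension at most 2.

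\subsection{The quadratic algebras}\label{algebras}

Give $X$ weight 1, and give $H$, $L_j$ and the coupling constants weight 2. By a {\it monomial} we mean a totally symmetrized product of these. The structure equations have the following form~\cite{KKM,KKMP}.

In the nondegenerate case, with $R=[L_1,L_2]$, they express $[L_1,R]$ and $[L_2,R]$ through monomials of weight $\le4$, and $R^2$ through monomials of weight $\le6$. In the degenerate case they express $[X,L_j]$ and $[L_1,L_2]$ through monomials of weight $\le2$ and $\le3$, and there is a linear relation $G=0$ among the monomials of weight $\le4$.

A {\it change of basis} rescales $X$ and transforms the elements of weight 2 linearly and invertibly. It must preserve the span of the coupling constants, and their span together with $H$. As in~\cite{EMS}, $X^2$ counts among the elements of weight 2. When the couplings are given numerical values, constants may be added to $H$ and $L_j$.

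The structure equations keep their form under such changes. In the nondegenerate case this is because symmetrization commutes with linear substitutions. In the degenerate case commutators lower the weight, so the monomials of weight $\le r$ span the same space as all products of weight $\le r$, and that space does not depend on the basis.

\medskip\noindent
{\bf Counting relations.} The flat systems have the following property.

\medskip\noindent
(I) {\it In the nondegenerate case the monomials are linearly independent. In the degenerate case those of weight $\le3$ are independent, and those of weight $\le4$ satisfy at most one relation, up to a factor.}

\medskip
To see this, give derivatives weight 1. The top weight part of a relation is then a polynomial relation among the classical constants of the motion and the couplings. Three of these constants of the motion are functionally independent for generic couplings. This can be read from $N$, because the symbols of $P_1,P_2,J$ are independent, except for E3$'$. There we put $a_2=a_3=0$ and use
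\begin{equation}\label{osc}
p_x^2+a_1x^2,\qquad p_y^2+a_1y^2,\qquad p_xp_y+a_1xy.
\end{equation}
This settles the nondegenerate case. In the degenerate case the classical $X,H,L_1,L_2,a$ generate a domain of transcendence degree at least 4, so their ideal of relations is principal. It contains no nonzero element of weight $\le3$, since $X^2,H,L_1,L_2,a$ are linearly independent. Hence its part of weight 4 has dimension at most 1.

Property (I) also holds at numerical values of the couplings for E1 and E8, by their principal symbols. For E3$'$ with $a_1\ne0$ it follows from~\eqref{osc}, if we give $x$ and $y$ weight 1.

\section{Contractions of superintegrable systems}\label{contractions}

Write a system in coordinates and in a basis that depend on a small parameter $\delta\ne0$. Suppose that the generators converge as $\delta\to0$, meaning that their coefficients converge uniformly on a fixed open set in $\C^2$. If the structure constants converge too, the limit system and its quadratic algebra are {\it contractions} of the original ones.

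\subsection{Two facts from linear algebra}

{\bf Lemma 1.} {\it Let $f_1,\dots,f_n$ be analytic in $(\delta,x,y)$ on a polydisc, and linearly independent for each $\delta\ne0$. After a linear substitution depending on $\delta$ and invertible for $\delta\neq0$, they are still analytic and are independent at $\delta=0$.}

\medskip\noindent
{\it Proof.} Choose points $q_j$ such that $D(\delta)=\det f_i(\delta,q_j)$ is not identically zero. If $\sum c_if_i$ vanishes at $\delta=0$, with $c_1=1$ say, replace $f_1$ by $\delta^{-1}\sum c_if_i$. This lowers the order of vanishing of $D$ by one, so it can happen only finitely often. \hfill$\square$

\medskip\noindent
{\bf Lemma 2.} {\it If the generators converge and their limits have property {\rm(I)}, then the structure equations converge to structure equations for the limits.}

\medskip\noindent
{\it Proof.} Each structure equation is a linear relation in a finite list of convergent operators. Scale its coefficient vector to length 1. Every accumulation point is a nonzero relation in the limiting list. By (I) there is only one such relation, up to a factor, so the equation converges after rescaling. If it has a left side, such as $R^2$, the limiting coefficient of that side is nonzero, again by (I). \hfill$\square$

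\subsection{Contractions S9 $\to$ E1, E2, E3$'$, E8, E10 and S3 $\to$ E3, E4, E5, E6, E14}\label{proofA}

Fix a row of the table. For $\delta\ne0$ the vectors $v_1,v_2,v_3$ form a basis of $\mathfrak g={\rm e}(2)$, which for the moment is only a vector space. Put
\[
N(\delta)=\langle v_1^2,v_2^2,v_3^2\rangle\qquad\text{or}\qquad
N(\delta)=\langle v_1^2,v_1v_2,v_2^2,v_3^2\rangle
\]
in the nondegenerate or degenerate case, respectively.

\medskip\noindent
{\bf 1) The Killing tensors.} The space $N(\delta)$ has a basis that is analytic in $\delta$ and becomes a basis of $N$ at $\delta=0$. For E1, E3$'$, E3 and E6 the given basis works. For E10 use the divided differences, at $t=0,\pm\delta$, of
\[
(P+tQ-t^2M)^2=P^2+2tPQ+t^2(Q^2-2MP)+O(t^3).
\]
In the other rows replace $v_3^2$ by $(v_3^2-v_2^2)/\delta$. This is the only step that depends on the row.

\medskip\noindent
{\bf 2) The sphere.} Since $P_1^2+P_2^2\in N$, there is an analytic family $B(\delta)\in N(\delta)$ with $B(0)=P_1^2+P_2^2$. After adding $c\,\delta(v_1^2+v_2^2+v_3^2)$ with a generic constant $c$, we have $\det B(\delta)\not\equiv0$. Completing squares gives
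\[
B(\delta)=\tilde P_1^2+\tilde P_2^2+\kappa J^2 .
\]
Here $\tilde P_j\in\mathfrak g$ and $\kappa\in\C$ are analytic in $\delta$, with $\tilde P_j(0)=P_j$ and $\kappa(0)=0$, and $\kappa\ne0$ for small $\delta\ne0$. Let $s=\sqrt{1-\kappa(x^2+y^2)}$, and identify $\mathfrak g$ with a space of vector fields by
\begin{equation}\label{IWmap}
\tilde P_1\mapsto s\,\partial_x,\qquad \tilde P_2\mapsto s\,\partial_y,\qquad J\mapsto x\partial_y-y\partial_x .
\end{equation}
At $\delta=0$ this is the original action on the plane. For $\delta\ne0$, on the sphere $(s_1,s_2,s_3)=(\sqrt\kappa\,x,\sqrt\kappa\,y,s)$, these fields are $\sqrt\kappa J_2$, $-\sqrt\kappa J_1$ and $J_3$. So~\eqref{IWmap} is the In\"on\"u--Wigner contraction of so(3) to e(2), and
\[
B(\delta)=\kappa\,(J_1^2+J_2^2+J_3^2)
\]
is the Laplacian of a metric of curvature $\kappa$, analytic in $\delta$.

Now fix $\delta\ne0$. Because $B(\delta)$ lies in $N(\delta)$ and has rank 3, it equals $\sum b_iv_i^2$ with all $b_i\ne0$. (In the degenerate case, first change the basis of $\langle v_1,v_2\rangle$; this affects neither $N(\delta)$ nor $v_3$.) Two bases with the same sum of squares differ by an orthogonal matrix. Hence, after a rotation of the axes, each $v_i$ is a multiple of $J_i$. Therefore {\it $N(\delta)$ is the space of Killing tensors of {\rm S9}, or of {\rm S3} with $X$ proportional to $v_3$.}

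\medskip\noindent
{\bf 3) The potentials.} If $v_i=\alpha\tilde P_1+\beta\tilde P_2+\gamma J$, then $v_i$ annihilates $\ell_i=\gamma s+\kappa(\alpha y-\beta x)$. So $\ell_i$ is a nonzero multiple of the rotated coordinate $s_i$. Divide each $\ell_i$ by the largest power of $\delta$ that divides it. Choose a base point $q$ where the target system is regular and no $\ell_i$ vanishes at $\delta=0$. The functions $\ell_i^{-2}-\ell_i(q)^{-2}$ are analytic near $(0,q)$. For $\delta\ne0$ they are a basis, modulo constants, of the S9 potentials. For S3 we keep only $i=3$.

By Lemma 1 there is another basis $V_i(\delta)$ that stays independent at $\delta=0$. It is independent there modulo constants, since all $V_i$ vanish at $q$. The equations~\eqref{BD} for $N(\delta)$ have coefficients analytic in $\delta$, as does $v_3V=0$ in the degenerate case. So the $V_i(0)$ satisfy the corresponding equations for $N$. By the count in Section~\ref{twelve}, they are a basis of the target potentials modulo constants. After a constant change of basis and the addition of constants, $V(\delta)=\sum\tilde a_iV_i(\delta)$ reduces at $\delta=0$ to the potential in the table, with couplings $\tilde a_i$.

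\medskip\noindent
{\bf 4) The algebra.} Let $L_j=K_j+W_j$ be the generators of the target. By step 1, extend $K_j$ to an analytic family $K_j(\delta)\in N(\delta)$. Following~\eqref{W}, set
\[
H(\delta)=B(\delta)+V(\delta),\qquad
L_j(\delta)=K_j(\delta)+W_j(q)+\int_q^{(x,y)}K_j(\delta)\,dV(\delta),
\]
and $X(\delta)=v_3$ in the degenerate case. For small $\delta\ne0$ these operators and the $\tilde a_i$ arise from S9, or from S3, by a change of basis, because a symmetry is determined by its Killing tensor up to a constant. They are analytic in $\delta$, and at $\delta=0$ they are the generators of the target. By Lemma 2 the quadratic algebra contracts.

The limit is induced by the Lie algebra contraction~\eqref{IWmap}. By step 3, the limit of the Killing tensors determines the limiting space of potentials. This proves (A).

\section{Models of superintegrable systems}\label{models}

From now on the couplings are numbers. A {\it model} is a representation of the quadratic algebra on polynomials in one variable, with $H$ acting as a scalar. It is {\it saved} along a contraction if its operators converge on each polynomial. Our operators raise the degree by at most one, so their products converge as well. By Lemma 2, {\it a saved model is a model of the limit system whenever that system has property {\rm(I)}.}

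\subsection{A family containing S9, E1 and E3$'$}

Take parameters $\epsilon,c_1,c_2,d_1,d_2,d_3$ with $\sigma=c_1+c_2+c_1c_2\ne0$, and put $c_3=1$, $r_i=1-\epsilon d_i$. On the plane $x_1+x_2+x_3=0$ define, for $(i,j,k)$ cyclic,
\begin{gather}
t_i=1+\epsilon c_ix_i,\qquad p_i=c_ix_i+d_i,\qquad D_k=\partial_i-\partial_j,\nonumber\\
L_k=-t_it_jD_k^2+(p_it_j-p_jt_i)D_k,\qquad H=c_1L_1+c_2L_2+L_3.\label{family}
\end{gather}
The leading form of $H$ has determinant $\sigma$ at the origin, so it defines a metric there, with volume density $\sqrt g$. Also
\[
L_k=-\varrho^{-1}D_k\,\varrho\,t_it_j\,D_k,\qquad
\varrho=(t_1t_2t_3)^{-1}\exp\Big(-\sum_i\int_0^{x_i}\frac{p_i}{t_i}\,dx_i\Big).
\]
Hence conjugation by $(\varrho/\sqrt g)^{1/2}$ brings the operators to the self-adjoint form used in Section~\ref{systems}. This gauge factor is analytic in the parameters. So {\it convergence of the parameters implies convergence of the quantum systems.} We now identify the members of the family.

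\medskip\noindent
{\bf 1) $\epsilon c_1c_2\ne0$: the system S9.} Whenever $\epsilon c_i\ne0$, put
\[
u_i=\frac{t_i}{\epsilon c_i},\qquad \gamma_i=\frac{r_i}{\epsilon^2c_i},\qquad a_i=\frac14-(\gamma_i-1)^2 .
\]
Since $p_i=(t_i-r_i)/\epsilon$, we have
\begin{equation}\label{triangle}
L_k=-\epsilon^2c_ic_j\big[u_iu_jD_k^2+(\gamma_iu_j-\gamma_ju_i)D_k\big].
\end{equation}
The sum $\rho=\sum u_i=\sigma/(\epsilon c_1c_2)$ is a nonzero constant, so $u_i=\rho s_i^2$ defines a point on the sphere. With $\tan\phi=s_j/s_i$, the bracket in~\eqref{triangle} equals
\[
\tfrac14\big[\partial_\phi^2+\big((2\gamma_j-1)\cot\phi-(2\gamma_i-1)\tan\phi\big)\partial_\phi\big].
\]
After conjugation by $\prod s_i^{\gamma_i-1/2}$ we obtain
\begin{equation}\label{gauged}
L_k=-\frac{\epsilon^2c_ic_j}4\Big[J_k^2+(s_i^2+s_j^2)\Big(\frac{a_i}{s_i^2}+\frac{a_j}{s_j^2}\Big)+(\gamma_i+\gamma_j-1)^2\Big].
\end{equation}
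Up to factors and additive constants, $L_k$ and $H$ are now the operators~\eqref{S9}.

\medskip\noindent
{\bf 2) $\epsilon\ne0$, $c_1c_2=0$: the system E1.} By symmetry take $c_2=0$. Use coordinates $u_1=\xi^2$, $u_3=\eta^2$, and let $\omega=r_2/\epsilon$. Then
\[
L_3=-\epsilon c_1F_1,\qquad L_1=-\epsilon F_3,\qquad H=-\epsilon c_1(F_1+F_3),\qquad
F_i=u_i\partial_{u_i}^2+(\gamma_i-\omega u_i)\partial_{u_i}.
\]
Conjugation by $\xi^{\gamma_1-1/2}\eta^{\gamma_3-1/2}\exp(-\omega(\xi^2+\eta^2)/2)$ gives
\begin{equation}\label{E1}
4F_1=\partial_\xi^2+\frac{a_1}{\xi^2}-\omega^2\xi^2+2\omega\gamma_1,\qquad
4F_3=\partial_\eta^2+\frac{a_3}{\eta^2}-\omega^2\eta^2+2\omega\gamma_3 .
\end{equation}
The operator $L_2$ is still~\eqref{gauged}, with $\xi,\eta$ in place of $s_1,s_3$. This is E1.

\medskip\noindent
{\bf 3) $\epsilon=0$: the system E3$'$.} Here $H=-\sum c_kD_k^2+\sigma\sum x_i\partial_i$, plus a constant vector field. In the self-adjoint gauge this is an isotropic oscillator of nonzero frequency with displaced center. The Killing tensors $D_k^2$ span all constant quadratic forms, so this is E3$'$.

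\subsection{The model}

Use $x=x_1$, $y=x_2$ as coordinates. The quadratic terms of $p_it_j-p_jt_i$ cancel, so no $L_k$ raises the degree of a polynomial. Consequently the degree-preserving parts of $H,L_1,L_2$ satisfy every polynomial relation that $H,L_1,L_2$ do. Two of these parts are
\begin{align*}
L_1^\circ&=(x+y)(\epsilon^2c_2\,y\partial_y^2+r_2\partial_y)+c_2r_3\,y\partial_y,\\
L_2^\circ&=(x+y)(\epsilon^2c_1\,x\partial_x^2+r_1\partial_x)+c_1r_3\,x\partial_x .
\end{align*}
For $m\in\C$ they act on the functions $f_k=x^ky^{m-k}$, $k=0,1,\dots$, by
\[
L_1^\circ f_k=\lambda_kf_k+b_kf_{k+1},\qquad L_2^\circ f_k=h_kf_k+g_kf_{k-1},
\]
where
\begin{equation}\label{data}
\begin{aligned}
b_k&=(m-k)\big(\epsilon^2c_2(m-k-1)+r_2\big),&\qquad \lambda_k&=b_k+c_2r_3(m-k),\\
g_k&=k\big(\epsilon^2c_1(k-1)+r_1\big),& h_k&=g_k+c_1r_3k .
\end{aligned}
\end{equation}

Assume first that $\epsilon c_1c_2\ne0$. With $\Theta=\sum u_i\partial_i$, the three brackets in~\eqref{triangle} add up to
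\[
\Big(\sum u_i\Big)\sum\big(u_i\partial_i^2+\gamma_i\partial_i\big)-\Theta(\Theta-1+\gamma_1+\gamma_2+\gamma_3).
\]
Passing to the degree-preserving part replaces $u_i$ by $x_i$, which removes the first term. So $H^\circ$ acts on every $f_k$ as the scalar
\begin{equation}\label{energy}
E=m\big(\epsilon^2c_1c_2(m-1)+c_2r_1+c_1r_2+c_1c_2r_3\big).
\end{equation}
For generic $m$ no $b_k$ vanishes. We may then identify $b_0\cdots b_{k-1}f_k$ with the polynomial $\varphi_k=(\lambda-\lambda_0)\cdots(\lambda-\lambda_{k-1})$. The result is a model of S9 on $\C[\lambda]$:
\begin{equation}\label{model}
H=E,\qquad L_1=\lambda,\qquad L_2\varphi_k=h_k\varphi_k+g_kb_{k-1}\varphi_{k-1}.
\end{equation}

These formulas are polynomial in $m$ and in all the other parameters. So they define a model of S9 for every $m$, and the model is saved along any convergent path of parameters. As the S9 members are dense, {\it \eqref{model} is a model for every member of the family~\eqref{family}, saved from {\rm S9}.} If $m$ is a nonnegative integer then $b_m=0$, and the quotient by the ideal $(\varphi_{m+1})$ is a representation of dimension $m+1$.

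Since $L_2$ is bidiagonal, its eigenfunction with eigenvalue $h_n$ is
\begin{equation}\label{Phi}
\Phi_n=\sum_{k=0}^n\ \prod_{j=0}^{k-1}\frac{(h_n-h_j)(\lambda-\lambda_j)}{g_{j+1}b_j},
\end{equation}
provided the denominators are nonzero. By~\eqref{data}, the factor under the product is
\begin{equation}\label{ratio}
\frac{j-n}{(j+1)(j-m)}\cdot
\frac{\epsilon^2c_1(j+n-1)+r_1+c_1r_3}{\epsilon^2c_1j+r_1}\cdot
\frac{\lambda-\lambda_j}{\epsilon^2c_2(m-j-1)+r_2}.
\end{equation}
The hypergeometric series below are read off from~\eqref{ratio} and compared with the definitions in~\cite[Chapter~9]{KLS}.

\medskip\noindent
{\bf The S9 model: Wilson and Racah.} Put
\[
\nu=n-1+\gamma_1+\gamma_3,\qquad \mu=-m-\tfrac12(\gamma_2+\gamma_3-1),\qquad
\lambda=\epsilon^2c_2\big(t^2-(m+\mu)^2\big).
\]
Then $\lambda-\lambda_j=-\epsilon^2c_2(j+\mu-t)(j+\mu+t)$, and
\begin{equation}\label{Wilson}
\Phi_n={}_4F_3(-n,\ \nu,\ \mu-t,\ \mu+t;\ \gamma_1,\ -m,\ 1-m-\gamma_2;\ 1).
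\end{equation}
These are the Wilson polynomials with the four arbitrary parameters $\mu$, $\gamma_1-\mu$, $-m-\mu$, $1-m-\gamma_2-\mu$. In the finite case they are the Racah polynomials. Up to a factor, $L_2$ has the eigenfunctions and eigenvalues of Wilson's difference operator, so it is that operator. Thus~\eqref{model} is the model of~\cite{KMP07,KMP}. It is irreducible for generic parameters, since $L_2$ has simple spectrum and the three-term recurrence links each $\Phi_n$ to both of its neighbors.

\section{Limits to nondegenerate systems}\label{nondeg}

\subsection{Contractions S9 $\to$ E1}

{\bf 1) Wilson, Racah $\to$ continuous dual Hahn, dual Hahn.} Let $c_1\to0$, with $r_1\neq0$. The middle factor of~\eqref{ratio} becomes 1, so
\[
\Phi_n={}_3F_2(-n,\ \mu-t,\ \mu+t;\ -m,\ 1-m-\gamma_2;\ 1).
\]

\noindent
{\bf 2) Wilson, Racah $\to$ continuous Hahn, Hahn.} Let $c_2\to0$, with $r_2\neq0$. Writing $\lambda=r_2(m-t)$, the last factor of~\eqref{ratio} becomes $j-t$, so
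\[
\Phi_n={}_3F_2(-n,\ \nu,\ -t;\ \gamma_1,\ -m;\ 1).
\]

\noindent
{\bf 3) Hahn $\to$ Jacobi, pseudo Jacobi.} Take $c_2=0$ and $\epsilon=c_1=1$. Then $E=r_2m$ and $\lambda_k=b_k=E-r_2k$. So the model is saved if we let $\omega=r_2\to0$ at fixed energy $E\ne0$. In the variable $\tau=1-\lambda/E$ it becomes
\begin{equation}\label{Jacobi}
H=E,\qquad L_3=E\tau,\qquad L_2=\tau(\tau-1)\partial_\tau^2+\big((\gamma_1+\gamma_3)\tau-\gamma_1\big)\partial_\tau,
\end{equation}
with $\Phi_n={}_2F_1(-n,\nu;\gamma_1;\tau)$. By~\eqref{gauged} and~\eqref{E1}, the quantum system is
\begin{gather}
-4H=\partial_\xi^2+\partial_\eta^2+V,\qquad V=\frac{a_1}{\xi^2}+\frac{a_3}{\eta^2},\qquad
-4L_3=\partial_\xi^2+\frac{a_1}{\xi^2},\nonumber\\
-4L_2=(\xi\partial_\eta-\eta\partial_\xi)^2+(\xi^2+\eta^2)V+(\gamma_1+\gamma_3-1)^2.\label{E10}
\end{gather}

\subsection{Contractions E1 $\to$ E3$'$}

{\bf 1) Hahn, dual Hahn $\to$ Meixner, Krawtchouk, Meixner--Pollaczek.} Let $\epsilon\to0$, starting from either $c_2=0$ or $c_1=0$. At $\epsilon=0$ all $r_i$ equal 1. With $\lambda=(1+c_2)(m-t)$ and $(1+c_1)(1+c_2)=1+\sigma$, we get
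\[
\Phi_n={}_2F_1(-n,\ -t;\ -m;\ 1+\sigma).
\]

\noindent
{\bf 2) Meixner $\to$ Laguerre.} With $\epsilon=c_1=0$, let $c_2\to-1$. The system remains E3$'$, all $\lambda_j$ vanish, and $\Phi_n={}_1F_1(-n;-m;\lambda)$.

\subsection{Contraction E1 $\to$ E8}\label{Bessel}

{\bf Jacobi $\to$ Bessel.} In~\eqref{E10} put $\gamma_1=1/\delta$, keep $\beta=\gamma_1+\gamma_3$ fixed, and set $\xi+i\eta=\sqrt\delta\,z$, $\xi-i\eta=w/\sqrt\delta$. This substitution is a complex rotation, so it preserves the Laplacian, the rotation generator and $\xi^2+\eta^2$. Since $\delta(a_1-a_3)\to-2(\beta-2)$ and $\delta^2(a_1+a_3)\to-2$,
\[
V=\frac{4\delta a_1}{(w+\delta z)^2}-\frac{4\delta a_3}{(w-\delta z)^2}\ \to\ \frac{16z}{w^3}-\frac{8(\beta-2)}{w^2},
\qquad
-4\delta L_3\to\partial_z^2-\frac4{w^2}.
\]
Thus $H$, $L_2$, $\delta L_3$ converge to generators of E8. With $\tau=t/\delta$, the model~\eqref{Jacobi} is saved:
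\[
H=E,\qquad \delta L_3=Et,\qquad L_2\to t^2\partial_t^2+(\beta t-1)\partial_t .
\]
The eigenfunctions are the Bessel polynomials ${}_2F_0(-n,n-1+\beta;-;t)$.

\section{Limits to singular systems}\label{singular}

Following~\cite{KMP}, we call a system {\it singular} if it has three independent generators but the leading form of $H$ is degenerate. Both remaining limits stretch the coordinate $\eta$. In both, property (I) holds for the limit system: if $\xi$ and $\partial_\xi$ have weight 1 and $\eta$ has weight 0, then the leading parts of suitable generators, displayed below, are algebraically independent.

\subsection{Contraction E1 $\to$ sl(2)}\label{sl2}

{\bf Jacobi $\to$ Laguerre.} In~\eqref{E10} put $\gamma_3=1/\delta$ and replace $\eta$ by $\eta/\sqrt\delta$. Then $L_3$ is unchanged, while
\[
\delta H\to\frac1{4\eta^2},\qquad \delta L_2\to\eta^2L_3+\frac{\xi^2}{4\eta^2}-\frac{\gamma_1}2 .
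\]
The leading parts are multiples of $p_\xi^2$, $\eta^{-2}$ and $\eta^2p_\xi^2-\xi^2/\eta^2$. With $E=1/\delta$ and $\tau=\delta t$, the model~\eqref{Jacobi} is saved:
\[
\delta H=1,\qquad L_3=t,\qquad \delta L_2\to-t\partial_t^2+(t-\gamma_1)\partial_t .
\]
The eigenfunctions are the Laguerre polynomials ${}_1F_1(-n;\gamma_1;t)$.

\subsection{Contraction E3$'$ $\to$ oscillator algebra}

{\bf Meixner $\to$ Charlier $\to$ Hermite, and Laguerre $\to$ Hermite.} In~\eqref{family} take $\epsilon=c_1=d_i=0$ and $c_2=\sigma$, and put $\xi=x+y$, $\eta=\sqrt\sigma\,y$. Then
\[
L_2=(\xi-\partial_\xi)\partial_\xi,\qquad H=\sigma L_2+\sigma(\eta-\partial_\eta)\partial_\eta,\qquad
L_1=H+(1-\sigma)L_2+\sqrt\sigma\,S,
\]
where $S=\xi\partial_\eta+\eta\partial_\xi-2\partial_\xi\partial_\eta$. Replace $L_1$ by the generator
\[
Y=\frac{L_1-H}{\sqrt{\sigma m}}=\frac S{\sqrt m}+\theta L_2,\qquad \theta=\frac{1-\sigma}{\sqrt{\sigma m}} .
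\]
For given $m\neq0$, every value of $\theta$ comes from some $\sqrt\sigma\ne0$. In the model, $Y$ is multiplication by $t=(\lambda-\sigma m)/\sqrt{\sigma m}$. The functions $\xi^n\eta^{m-n}$ span the same space as the $f_n$, and they are eigenvectors of $L_2^\circ$ with eigenvalue $n$. The operator $S^\circ=\xi\partial_\eta+\eta\partial_\xi$ raises $n$ with coefficient $m-n$ and lowers it with coefficient $n$. Hence the monic eigenpolynomials satisfy
\begin{equation}\label{rec}
t\,q_n=q_{n+1}+\theta n\,q_n+n\Big(1-\frac{n-1}m\Big)q_{n-1},\qquad L_2q_n=nq_n .
\end{equation}

Conjugation by $\exp(-(\xi^2+\eta^2)/4)$ gives $L_2=\xi^2/4-\partial_\xi^2-1/2$ and $S=\xi\eta/2-2\partial_\xi\partial_\eta$. Replace $\eta$ by $\sqrt m\,\eta$, and let $m\to\infty$ with $\theta\to\theta_0$. Then $L_2$ is unchanged, and
\[
\frac H{\sigma m}\to\frac{\eta^2}4,\qquad Y\to\frac{\xi\eta}2+\theta_0L_2 .
\]
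The leading parts of $L_2$ and of the limits of $H/(\sigma m)$ and $Y-\theta_0L_2$ are multiples of $\xi^2-4p_\xi^2$, $\eta^2$ and $\xi\eta$. In the model $H/(\sigma m)=1$, and by~\eqref{rec} the model is saved, with
\[
t\,q_n=q_{n+1}+\theta_0n\,q_n+n\,q_{n-1}.
\]
For $\theta_0\ne0$ this is the recurrence of the Charlier polynomials with parameter $\theta_0^{-2}$, in the variable $t/\theta_0+\theta_0^{-2}$. For $\theta_0=0$ it is that of the Hermite polynomials. Holding $\theta$ fixed gives the arrow Meixner $\to$ Charlier. Letting $\theta_0\to0$ gives Charlier $\to$ Hermite. Holding $\sigma=-1$ gives Laguerre $\to$ Hermite.

\section{The resulting scheme and final comments}\label{final}

Over $\C$, we place in one box those families of~\cite[Chapter~9]{KLS} that differ only by an affine change of variable and by the ranges of their parameters, as in~\cite{Koo}. The scheme then has nine boxes and eleven basic arrows; its other arrows are composites of these. We have obtained all of them.

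\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
polynomials & system & limit of\\
\hline
Wilson, Racah & S9 & \\
continuous dual Hahn, dual Hahn & E1 & Wilson\\
continuous Hahn, Hahn & E1 & Wilson\\
Meixner--Pollaczek, Meixner, Krawtchouk & E3$'$ & Hahn; dual Hahn\\
Jacobi, pseudo Jacobi & E1, $\omega=0$ & Hahn\\
Bessel & E8 & Jacobi\\
Laguerre & E3$'$; singular & Meixner; Jacobi\\
Charlier & singular & Meixner\\
Hermite & singular & Charlier; Laguerre\\
\hline
\end{tabular}
\end{center}

\noindent
This proves (B).

The physical limits in Sections~\ref{Bessel} and~\ref{sl2} are those of~\cite{KMP}, derived again here in our parameters. That paper also attaches special subfamilies, such as the Gegenbauer polynomials, to the degenerate systems, and it reaches the Hermite polynomials through them. These subfamilies are not separate boxes of the scheme, and we have not needed or reconstructed their models.

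Section~\ref{proofA} gives slightly more than (A). Each of the ten flat systems is reached from S9 or S3 in one step, always by the original contraction of so(3) to e(2). The ten limits differ only in how the coordinate axes of the sphere move as its curvature tends to zero.

\end{document}
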